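\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ttt}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tone}{\tilde{\mathbf{1}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{C}/G}
\newcommand{\Ve}{\widetilde{\mathcal V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\tilde s}
\newcommand{\tw}{\tilde t}
\newcommand{\SLZ}{\mathrm{SL}_2(\mathbb{Z})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coev}{coev}

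\begin{document}

\title{On the modularity criterion for $G$--equivariant categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{s:intro}

An orbifold model of conformal field theory, built from a vertex
operator algebra $V$ and a finite group $G$ of its automorphisms, comes
with two categories: twisted $V$-modules, and modules over the fixed
point subalgebra $V^G$. The categorical model for the first is a
$G$-equivariant fusion category $\CC$ (a $G$-crossed category in the
language of \cite{T}), and for the second, its orbifold $\CG$. Kirillov
\cite{K} associated to $\CC$ an extended Verlinde algebra $\Ve$ with an
operator $\ts$, and called $\CC$ modular when $\ts$ is invertible. His
main theorem \cite[Theorem 10.5]{K} asserts that this happens exactly
when $\CG$ is modular in the usual sense. It has been used to verify
modularity of $\CC$ in Dijkgraaf--Witten theory \cite{MNS} and for
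twisted modules \cite{X}.

Our aim is a short proof of this theorem. The $S$-matrix of $\CG$
describes $\ts$ only on the invariants $\Ve^G$, so the problem is to
control the rest of $\Ve$. This takes one observation. The kernel of
$\ts$ is a $G$-stable right ideal. Every non-zero right ideal of $\Ve$
has an element with non-zero constant term, and averaging over $G$ does
not change the constant term. So if $\ts$ kills a non-zero vector, it
kills a non-zero invariant vector.

We prove the following.
\begin{enumerate}
\item $\CC$ is modular if and only if $\CG$ is modular
  (Theorem~\ref{t:main}). Neither unitarity nor faithfulness of the
  grading is assumed. The two implications are obtained together, and
  the proof uses no result about modular categories.
\item If $\CC$ is modular, then so is its neutral part $\CC_1$, the
  group $\SLZ$ acts on $\Ve$, and the Gauss sums of $\CG$ are $|G|$
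  times those of $\CC_1$ (Corollary~\ref{c:neutral},
  Theorem~\ref{t:slz}). These conclusions accompany the criterion in
  \cite{K}. They play no role in the proof of (1).
\end{enumerate}

The closest earlier work is the original proof, which is modeled on
\cite[Theorem 4.5]{KO}. It constructs restriction and induction maps
between the two Verlinde algebras, proves that they are adjoint, and
shows by a tangle computation with induced objects that they intertwine
the $S$-operators. It then imports from the theory of modular categories
the fact that the square of the $S$-matrix of $\CG$ is a non-zero
multiple of charge conjugation. Averaging in an ideal makes this fact
unnecessary. We also dispense with adjointness and the tangle
computation: the $S$-matrices are compared only on pairs of characters,
where the comparison is the definition of the braiding in $\CG$. Three
ingredients are retained from \cite{K}, and we prove each of them below:
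non-degeneracy of the bilinear form on $\Ve$, multiplicativity of $\ts$,
and the description of $\Ve^G$ by characters. The last is also a case of
the orbifold decomposition of Hochschild homology \cite{N}.

Another route passes through $\CC_1$. By
\cite[Proposition 4.56(ii)]{DGNO}, $\CG$ is non-degenerate if and only
if $\CC_1$ is non-degenerate and the grading is faithful. For unitary
categories, Babakhani and Bonderson \cite{BB}, building on \cite{BBCW},
show that the same condition is equivalent to modularity of $\CC$. For
cyclic groups, Deshpande \cite{D} derives unitarity of crossed
$S$-matrices from that of the $S$-matrix of the orbifold. None of these
results is used here.

Section~\ref{s:categories} recalls the definitions.
Section~\ref{s:verlinde} treats the algebra $\Ve$ and
Section~\ref{s:smatrix} the operator $\ts$. The criterion is proved in
Section~\ref{s:modular}, and the action of $\SLZ$ is constructed in
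Section~\ref{s:slz}.

The group $G$ is always finite, and the ground field is $\C$.

\section{Equivariant fusion categories and orbifolds}\label{s:categories}

We follow \cite[Sections 2, 3]{K}. Canonical isomorphisms, such as
associativity, $V^{**}\simeq V$, ${}^g({}^hV)\simeq{}^{gh}V$ and
${}^g\one\simeq\one$, are written as equalities (see \cite{Ga} for
coherence).

\begin{definition}
A \emph{$G$-equivariant fusion category} is a spherical fusion category
$\CC$ equipped with
\begin{itemize}
\item a grading $\CC=\bigoplus_{g\in G}\CC_g$ with
  $\CC_g\ttt\CC_h\subset\CC_{gh}$, where some $\CC_g$ may be zero;
\item an action $V\mapsto{}^gV$ of $G$ by tensor functors preserving the
  spherical structure, with ${}^g\CC_h\subset\CC_{ghg^{-1}}$;
\item natural isomorphisms $R_{V,W}\colon V\ttt W\to{}^hW\ttt V$ for
  $V\in\CC_h$, compatible with the action and satisfying, for
  homogeneous $U,W$,
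\begin{equation}\label{e:hex}
\begin{aligned}
R_{U\ttt V,W}&=(R_{U,{}^hW}\ttt1)(1\ttt R_{V,W}),\\
R_{W,U\ttt V}&=(1\ttt R_{W,V})(R_{W,U}\ttt1).
\end{aligned}
\end{equation}
\end{itemize}
\end{definition}

Let $V_i$, $i\in I$, represent the finitely many classes of simple
objects, with $V_0=\one$. We write $\tr$ for the categorical trace, which
is cyclic and $G$-invariant. For $F\colon A\ttt V\to B\ttt V$, the
partial trace $\tr_VF\colon A\to B$ is obtained by closing the last
strand. The numbers $d_i=\dim V_i$ are non-zero, because $\one$ occurs
exactly once in $V_i\ttt V_i^*$.

\begin{definition}
An object of the \emph{orbifold} $\CG$ is an object $X\in\CC$ with
isomorphisms $u_g\colon{}^gX\to X$ such that
$u_g\circ{}^gu_h=u_{gh}$. For two objects $(X,u)$, $(Y,v)$, the group $G$
acts on $\Hom_\CC(X,Y)$ by $f\mapsto v_g\circ{}^gf\circ u_g^{-1}$, and
$\Hom_{\CG}(X,Y)$ is the space of invariants.
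\end{definition}

The category $\CG$ is abelian, and it is semisimple since a splitting in
$\CC$ can be averaged over $G$. Its tensor product is
$(X\ttt Y,u\ttt v)$, and its duals and traces come from $\CC$. If $X_h$
denotes the component of $X$ in $\CC_h$, the braiding is
\begin{equation}\label{e:sigma}
\sigma_{X,Y}=(v_h\ttt1)R_{X_h,Y}\quad\text{on } X_h\ttt Y.
\end{equation}
The category $\CG$ is \emph{modular} if the matrix
\[
S_{XY}=\tr\bigl(\sigma_{X,Y}^{-1}\,\sigma_{Y,X}^{-1}\bigr),
\]
indexed by its simple objects, is invertible. This is the $S$-matrix of
\cite[Section 3.1]{BK}. Using $\sigma$ in place of $\sigma^{-1}$ would
only permute the rows by $X\mapsto X^*$.

\section{Extended Verlinde algebra}\label{s:verlinde}

\subsection*{Definition of $\Ve$}
As in \cite[Section 8]{K}, put
\[
\Ve=\bigoplus_{i\in I,\ g\in G}L_{i,g},\qquad
L_{i,g}=\Hom_\CC(V_i,{}^gV_i).
\]
Each $L_{i,g}$ is zero or a line spanned by an isomorphism. Let
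$\Ve_{g,h}$ be the sum of the $L_{i,g}$ with $V_i\in\CC_h$; it vanishes
unless $gh=hg$.

Any morphism $\ph\colon V\to{}^gV$, with $g$ regarded as part of the
data, has a class in $\Ve$. Decompose $V$ into copies of the $V_i$, with
inclusions $\iota_m$ and projections $p_m$, and put
$[\ph]=\sum_m{}^gp_m\circ\ph\circ\iota_m$. Morphisms between the $V_i$
are scalars, so the usual proof that a matrix trace is cyclic gives
\begin{equation}\label{e:cyclic}
[{}^gf\circ\psi]=[\psi\circ f]\qquad
(f\colon V\to W,\ \ \psi\colon W\to{}^gV).
\end{equation}
In particular, $[\ph]$ does not depend on the decomposition. Conversely,
writing $\ph=\sum\ph\iota_mp_m$, we see that any linear expression in
$\ph$ obeying the rule \eqref{e:cyclic} depends only on $[\ph]$. Thus,
for $\ph\colon V\to{}^gV$, $\psi\colon W\to{}^kW$ and $a\in G$, we may
define
\[
[\ph]\ttt[\psi]=\delta_{g,k}[\ph\ttt\psi],\qquad
a\cdot[\ph]=[{}^a\ph],\qquad [\ph]^*=[\ph^*].
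\]
Then $\Ve$ is an associative algebra with unit
$\tone=\sum_g[\id\colon\one\to{}^g\one]$, the group $G$ acts on it by
automorphisms, and $x^{**}=x$.

\subsection*{Constant term}
The \emph{constant term} $\eps\colon\Ve\to\C$ vanishes on $L_{i,g}$ for
$i\ne0$ and equals $1$ on each $\id\colon\one\to{}^g\one$. It is
$G$-invariant. Equivalently, for $\ph\colon V\to{}^gV$, the number
$\eps[\ph]$ is the trace of the operator $f\mapsto{}^{g^{-1}}(\ph f)$ on
$\Hom_\CC(\one,V)$. Put
\[
(x,y)=\eps(x\ttt y^*).
\]

\begin{lemma}\label{l:form}
The space $L_{i,g}$ is orthogonal to all summands other than
$L_{i,g^{-1}}$. For simple $V$ and $\ph\colon V\to{}^gV$,
$\psi\colon{}^gV\to V$, one has $([\ph],[\psi])=\tr(\ph\psi)/\dim V$.
Consequently, the form is symmetric and non-degenerate.
\end{lemma}
\begin{proof}
The first claim holds because $*$ inverts $g$ and
$\Hom(\one,V_i\ttt V_j^*)=0$ for $i\ne j$. For the second, write
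$\ph\psi=\lambda\id$. The space $\Hom(\one,V\ttt V^*)$ is spanned by
$\coev_V$, and
$(\ph\ttt\psi^*)\coev_V=(\ph\psi\ttt1)\coev_{{}^gV}
=\lambda\,{}^g\!\coev_V$. Hence $([\ph],[\psi])=\lambda$.
\end{proof}

The next lemma is what carries us from $\Ve^G$ to $\Ve$.

\begin{lemma}\label{l:ideal}
Every non-zero $G$-stable right ideal $J\subset\Ve$ contains a non-zero
$G$-invariant vector.
\end{lemma}
\begin{proof}
Take $x\in J$ and $y\in\Ve$ with $(x,y)\ne0$. The vector
$z=\sum_{a\in G}a\cdot(x\ttt y^*)$ is invariant, lies in $J$, and has
$\eps(z)=|G|\,(x,y)\ne0$.
\end{proof}

\subsection*{Characters}
The \emph{character} of $(X,u)\in\CG$ is
\[
\chi_X=\sum_{g\in G}\,[u_g^{-1}\colon X\to{}^gX]\in\Ve.
\]

\begin{proposition}\label{p:characters}
The characters of the simple objects of $\CG$ form a basis of $\Ve^G$.
\end{proposition}
\begin{proof}
\emph{Invariance.} For $k=aga^{-1}$ we have
$u_k\circ{}^ku_a=u_{ag}=u_a\circ{}^au_g$. So $a\cdot[u_g^{-1}]=[u_k^{-1}]$
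by \eqref{e:cyclic}.

\emph{Independence.} The number $\eps[u_g^{-1}]$ is the trace of $g^{-1}$
on $\Hom_\CC(\one,X)$, so $\eps(\chi_X)=|G|\dim\Hom_{\CG}(\one,X)$. Since
$\chi_X\ttt\chi_Y=\chi_{X\ttt Y}$, we get
\begin{equation}\label{e:orth}
\eps(\chi_{X^*}\ttt\chi_Y)=|G|\,\delta_{X,Y}\qquad(X,Y\text{ simple}).
\end{equation}

\emph{Spanning.} Given $\ph\colon V\to{}^gV$, let $X=\bigoplus_a{}^aV$,
with $u_b$ identifying the summand ${}^b({}^aV)$ of ${}^bX$ with the
summand ${}^{ba}V$ of $X$. The maps ${}^a\ph\colon{}^aV\to{}^{ag}V$ form
an endomorphism $f$ of $X$ in $\CG$. The morphism $u_b^{-1}f$ sends the
$a$-th summand of $X$ to the $(b^{-1}ag)$-th summand of ${}^bX$. Only
diagonal blocks, those with $b=aga^{-1}$, contribute to its class, so
\[
\sum_b[u_b^{-1}f]=\sum_a a\cdot[\ph].
\]
Now decompose $X$ into simple objects of $\CG$ instead. The diagonal
blocks of $f$ are scalars, so the left side is a linear combination of
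simple characters. The vectors on the right span $\Ve^G$.
\end{proof}

\section{$S$-matrix}\label{s:smatrix}

For $\ph\colon V\to{}^gV$, define morphisms
$\beta_\ph(W)\colon V\ttt W\to W\ttt V$, natural in $W\in\CC$, by
\[
\beta_\ph(W)=\begin{cases}
R_{W,V}^{-1}(\ph\ttt1),& W\in\CC_g,\\
0,& W\in\CC_k,\ k\ne g.
\end{cases}
\]
If $V\in\CC_h$, encircling $W$ by a loop colored by $V$ and carrying the
coupon $\ph$ gives
\[
e_\ph(W)=\tr_V\bigl(\beta_\ph(W)R_{V,W}^{-1}\bigr)\colon{}^hW\to W.
\]
Kirillov's operator is defined on $\ph\in L_{j,g}$ by
\begin{equation}\label{e:s}
\ts[\ph]=\sum_{i\in I}d_i\,[e_\ph(V_i)].
\end{equation}
It maps $\Ve_{g,h}$ to $\Ve_{h^{-1},g}$. (In \cite[(9.3)]{K} the same sum
is written with ${}^{h^{-1}}V_i$ in place of $V_i$.)

It is more convenient to work with the value of the Hopf link. For
arbitrary $\ph\colon V\to{}^gV$ and $\psi\colon W\to{}^kW$, put
\[
H([\ph],[\psi])=\tr\bigl(\beta_\psi(V)\,\beta_\ph(W)\bigr).
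\]
By naturality of $R$ and cyclicity of the trace, this expression obeys
\eqref{e:cyclic} in each variable. So $H$ is a bilinear form on $\Ve$,
visibly symmetric and $G$-invariant. For $V\in\CC_h$, the definition of
$\beta_\psi(V)$ gives
\begin{equation}\label{e:He}
H([\ph],[\psi])=\delta_{k,h}\tr\bigl(e_\ph(W)\,\psi\bigr).
\end{equation}
Taking $W=V_i$ and comparing with Lemma~\ref{l:form}, we obtain
\begin{equation}\label{e:Hs}
H(x,y)=(\ts x,y).
\end{equation}

\begin{lemma}\label{l:gram}
For simple $X,Y\in\CG$, one has $H(\chi_X,\chi_Y)=S_{XY}$.
\end{lemma}
\begin{proof}
Definition \eqref{e:sigma} says that
$\sum_g\beta_{u_g^{-1}}(Y)=\sigma_{Y,X}^{-1}$ and
$\sum_h\beta_{v_h^{-1}}(X)=\sigma_{X,Y}^{-1}$.
\end{proof}

\begin{lemma}\label{l:mult}
Let $\ph\colon V\to{}^gV$ with $V\in\CC_h$, and let
$\psi\colon W\to{}^kW$. For all $x\in\Ve$,
\[
H(x\ttt[\ph],[\psi])=H\bigl(x,[\psi\circ e_\ph(W)]\bigr).
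\]
\end{lemma}
\begin{proof}
We may assume that $W$ is homogeneous, that $\ph\ne0$ (so $gh=hg$), and
that $x=[\xi]$ with $\xi\colon U\to{}^{g'}U$, $U\in\CC_l$. Both sides
vanish unless $W\in\CC_g$, $g'=g$ and $k=lh$. In that case
\eqref{e:hex} gives
\[
\beta_{\xi\ttt\ph}(W)R^{-1}_{U\ttt V,W}
=\bigl(\beta_\xi(W)\ttt1_V\bigr)
 \bigl(1_U\ttt\beta_\ph(W)R^{-1}_{V,W}\bigr)
 \bigl(R^{-1}_{U,{}^hW}\ttt1_V\bigr).
\]
Applying $\tr_V$ and using naturality of $\beta_\xi$, we get
\[
\beta_\xi(W)\bigl(1_U\ttt e_\ph(W)\bigr)R^{-1}_{U,{}^hW}
=\bigl(e_\ph(W)\ttt1_U\bigr)\beta_\xi({}^hW)R^{-1}_{U,{}^hW}.
\]
Applying $\tr_U$ yields $e_{\xi\ttt\ph}(W)=e_\ph(W)\,e_\xi({}^hW)$. The
claim follows from \eqref{e:He} and cyclicity of the trace.
\end{proof}

\begin{remark}
In terms of the convolution product of \cite[Definition 8.5]{K}, the
last identity reads $\ts(x\ttt y)=\ts(y)*\ts(x)$, which is
\cite[Lemma 9.2(4)]{K}. We will not need that product.
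\end{remark}

\section{Modular equivariant categories}\label{s:modular}

\begin{definition}[{\cite[Definition 10.1]{K}}]
The category $\CC$ is \emph{modular} if $\ts\colon\Ve\to\Ve$ is
invertible.
\end{definition}

\begin{theorem}\label{t:main}
Modularity of a $G$-equivariant fusion category $\CC$ is equivalent to
modularity of its orbifold $\CG$.
\end{theorem}
\begin{proof}
Let $J$ be the radical of $H$. By \eqref{e:Hs} and Lemma~\ref{l:form},
$J$ is the kernel of $\ts$, so $\CC$ is modular if and only if $J=0$.

Since $H$ is $G$-invariant, an invariant vector pairs with $y$ as it does
with the average of $y$ over $G$. So the radical of $H$ restricted to
$\Ve^G$ is $J^G$. By Proposition~\ref{p:characters} and
Lemma~\ref{l:gram}, $S$ is the Gram matrix of this restriction. Hence
$\CG$ is modular if and only if $J^G=0$.

Finally, $J$ is $G$-stable, and it is a right ideal by
Lemma~\ref{l:mult}. By Lemma~\ref{l:ideal}, $J^G=0$ if and only if
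$J=0$.
\end{proof}

\begin{corollary}\label{c:neutral}
If $\CC$ or $\CG$ is modular, then $\CC_1$ is modular, and the number of
simple objects of $\CC_g$ equals the number of simple objects of $\CC_1$
fixed by $g$.
\end{corollary}
\begin{proof}
All the blocks $\ts\colon\Ve_{g,h}\to\Ve_{h^{-1},g}$ are bijective. The
block on $\Ve_{1,1}$ is the $S$-matrix of $\CC_1$, and the two numbers
are the dimensions of $\Ve_{1,g}$ and $\Ve_{g^{-1},1}$.
\end{proof}

\section{Action of the modular group}\label{s:slz}

This section recovers \cite[Theorem 10.3]{K} and the constants in
\cite[Theorem 10.4]{K}. The argument is the classical one of
\cite[Section 3.1]{BK} and \cite[Section 9]{K}, with identities for $H$
in place of tangle moves.

The braiding and the spherical structure determine the \emph{twist}: a
family of natural isomorphisms $\theta_V\colon V\to{}^hV$, $V\in\CC_h$,
with $\theta_\one=\id$ and
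\[
{}^a\theta_V=\theta_{{}^aV},\qquad
(\theta_V)^*=\theta_{{}^hV^*},\qquad
\theta_{V\ttt W}=(\theta\ttt\theta)R_{{}^hW,V}R_{V,W}.
\]
The twist of $(X,u)\in\CG$ is $u_h\theta$ on $X_h$. For simple $X$ it is
a scalar, denoted by $\theta_X$.

Put $cx=x^*$ and $\tw[\ph]=[\theta\ph]$. By \eqref{e:cyclic}, also
$\tw[\ph]=[\ph\theta]$. It follows that the invertible operator $\tw$
commutes with $c$ and, by Lemma~\ref{l:form}, is symmetric with respect
to $(\ ,\ )$. It maps $\Ve_{g,h}$ to $\Ve_{gh,h}$. The operator $\ts$ is
symmetric by \eqref{e:Hs}. Let
\[
\dd=\sum_{i\in I}d_i[\id_{V_i}]\in\bigoplus_h\Ve_{1,h},\qquad
d(x)=(x,\dd).
\]
For $\ph\colon V\to{}^gV$ we have $d[\ph]=\delta_{g,1}\tr\ph$. Therefore
\[
p^\pm:=d(\tw^{\pm1}\dd)=\sum_{V_i\in\CC_1}\theta_{V_i}^{\pm1}d_i^2
\]
are the Gauss sums of $\CC_1$. The definitions also give $\dd^*=\dd$,
$\ts\tone=\dd$ and $(x,\tone)=\eps(x)$.

\begin{lemma}\label{l:identities}
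For all $x,y\in\Ve$,
\begin{enumerate}
\item $x\ttt\dd=d(x)\,\dd$;
\item $H(x\ttt y,\tw^n\dd)=H(x,\tw^n\ts y)$ for $n=0,1$;
\item $H(x,y)=d\bigl(\tw^{-1}(\tw x\ttt\tw y)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both sides vanish on $L_{i,g}$ for $g\ne1$. For $x=[\id_V]$, the
coefficient of $[\id_{V_k}]$ on the left is
$\sum_jd_j\dim\Hom(V^*\ttt V_k,V_j)=d_k\dim V$.

(2) Apply Lemma~\ref{l:mult} with $\psi=\theta_{V_i}^n$, multiply by
$d_i$, and sum over $i$.

(3) Let $x=[\ph]\in\Ve_{g,h}$ and $y=[\psi]\in\Ve_{h',g'}$, with $\ph$
defined on $V$ and $\psi$ on $W$. The right side vanishes unless
$gh=h'g'=hg'$, that is, unless $g'=g$ and $h'=h$. So does the left side.
In the remaining case the right side is
\[
\tr\bigl(\theta_{V\ttt W}^{-1}(\theta\ph\ttt\theta\psi)\bigr)
=\tr\bigl(R_{V,W}^{-1}R_{{}^hW,V}^{-1}(\ph\ttt\psi)\bigr)
=\tr\bigl(\beta_\psi(V)\beta_\ph(W)\bigr).\qedhere
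\]
\end{proof}

\begin{theorem}\label{t:slz}
Let $\CC$ be modular. Then $p^\pm\ne0$, and
\[
\ts^2=p^+p^-c,\qquad(\ts\tw)^3=p^+\ts^2.
\]
Hence, if $D^2=p^+p^-$ and $\zeta^3=p^+/D$, the operators $s=\ts/D$ and
$t=\tw/\zeta$ satisfy $(st)^3=s^2=c$, $ct=tc$, $c^2=1$, and define an
action of $\SLZ$ on $\Ve$. The Gauss sums of $\CG$ are $|G|\,p^\pm$, so
$\CG$ has constants $|G|D$ and $\zeta$.
\end{theorem}
\begin{proof}
Below, (1)--(3) refer to Lemma~\ref{l:identities}. Put $\mu=H(\dd,\dd)$.
By (2) and (1),
\[
H(x,\ts\dd)=H(x\ttt\dd,\dd)=\mu\,d(x)=H(x,\mu\tone).
\]
Since $H$ is non-degenerate, $\ts\dd=\mu\tone$, and $\mu\ne0$ because
$\ts$ is injective. Using (2) again,
\[
(x,\ts^2y)=(x\ttt y,\ts\dd)=\mu\,\eps(x\ttt y)=\mu\,(x,y^*),
\]
so $\ts^2=\mu c$.

By (3) and (1), $H(x,\tw^{-1}\dd)=p^-d(\tw x)$, that is,
$\ts\tw^{-1}\dd=p^-\tw\dd$. Applying $\ts$ gives
$\mu\tw^{-1}\dd=p^-\ts\tw\dd$, and pairing this with $\tone$ gives
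$\mu=p^-p^+$. Thus $p^\pm\ne0$ and $\ts\tw\dd=p^+\tw^{-1}\dd$. Now (2)
and (3) yield
\[
(x,\ts\tw\ts y)=(x\ttt y,\ts\tw\dd)
=p^+d\bigl(\tw^{-1}(x\ttt y)\bigr)=p^+H(\tw^{-1}x,\tw^{-1}y).
\]
So $\ts\tw\ts=p^+\tw^{-1}\ts\tw^{-1}$, which implies
$(\ts\tw)^3=p^+\ts^2$.

It remains to compute the Gauss sums of $\CG$. Let $(X,u)$ be simple.
Its character is the sum of the classes of $u_g^{-1}|_{X_h}$ over
commuting pairs $g,h$. On $X_h$ we have
\[
\theta\,u_g^{-1}={}^h(u_g^{-1})\,\theta
=\theta_X\,{}^h(u_g^{-1})\,u_h^{-1}=\theta_X\,u_{hg}^{-1},
\]
so $\tw\chi_X=\theta_X\chi_X$. The vector $\dd$ is invariant, and
$\eps(\chi_{X^*}\ttt\dd)=\dim X$ by (1). Hence
Proposition~\ref{p:characters} and \eqref{e:orth} give
$|G|\,\dd=\sum_X(\dim X)\chi_X$. Applying $d\circ\tw^{\pm1}$, we obtain
$|G|\,p^\pm=\sum_X\theta_X^{\pm1}(\dim X)^2$.
\end{proof}

\begin{remark}
Here $\zeta^6=p^+/p^-$, as in \cite{BK}. The product $p^+p^-$ printed in
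the formula for $\zeta$ in \cite[Theorem 10.3]{K} should be this
quotient.
\end{remark}

\end{document}
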